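\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\into}{\hookrightarrow}
\newcommand{\step}[1]{\par\medskip\noindent\textbf{#1}}

\begin{document}

\title[Multiplication by H\"older's Inequality]
      {Multiplication in Sobolev Spaces by H\"older's Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Behzadan--Holst theorems on the continuity of
multiplication $W^{s_1,p_1}\times W^{s_2,p_2}\to W^{s,p}$ in
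Sobolev--Slobodeckij spaces. It uses the product rule, H\"older's inequality,
and the Sobolev embedding theorem. It needs no interpolation, no Besov spaces,
no Littlewood--Paley theory, and no previously known product estimate. The proof
covers integer, fractional and negative orders, exponents $p_i$ on either side
of $p$, and bounded domains. One endpoint family in the original statements,
with $n=p_i=1$, must be excluded, and we show that the conclusion is false
there. An appendix treats Bessel potential spaces.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

How smooth is the product of $u\in W^{s_1,p_1}$ and $v\in W^{s_2,p_2}$? The
question arises whenever a differential equation has rough coefficients. For
example, to view $u\mapsto\operatorname{div}(A\nabla u)$ as an operator from
$W^{s+1,p}$ to $W^{s-1,p}$, one needs the product $A\nabla u$ to lie in
$W^{s,p}$. When $s$ is a nonnegative integer, the method is familiar:
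differentiate the product, apply H\"older's inequality, and embed each factor in
a Lebesgue space. The purpose of this article is to show that the same method
handles every real $s$ with very little extra work.

The subject has a long history. Zolesio \cite{Zol} proved multiplication
theorems in Sobolev and Besov spaces, and Amann \cite{Am} and K\"ohne and Saal
\cite{KS} obtained vector-valued versions. Treatments by paraproducts are given
in \cite{Jo,RS} and, more recently, in \cite{HMT}. Several of these works reach
spaces and borderline cases that are not considered here. Behzadan and Holst
\cite{BH} gave a more accessible account, whose most general statement is
\cite[Theorem A.1]{BH}. They first settle integer $s$, in seven subcases. For
real $s\ge0$ and $p_1,p_2\le p$, they start from the fact that $W^{s,p}$ is an
algebra when $sp>n$, and apply real and complex bilinear interpolation in eight
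subcases. For the remaining exponents they quote Zolesio's theorem on Besov
spaces.

We replace all of this by one lemma on exponents and a three-step argument. The
product rule reduces the problem to $0\le s<1$, where the difference quotient of
$uv$ splits into two terms. For the term in which the difference falls on $u$,
there are just two possibilities:
\begin{enumerate}
\item $W^{s_1,p_1}$ and $W^{s,p}$ scale in the same way. Then the hypotheses
force $v$ to be bounded, and the estimate is immediate.
\item $u$ has some smoothness to spare. This yields a factor $|x-y|^\epsilon$,
which we attach to $v$. H\"older's inequality for the measure
$|x-y|^{-n}\,dx\,dy$ then gives the estimate.
\end{enumerate}
The order of $p_1$ and $p$ plays no part in (2), which is why Besov spaces are
not needed. The one substantial result that we quote for $W^{s,p}$ is the linear
embedding theorem, which is also taken as known in \cite{BH}. The algebra
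property comes out as a special case.

The individual devices are not new. The closest model is the classical
integer-order proof, as in \cite[Section 6]{BH}. Splitting a difference quotient
is the standard way to multiply by a bounded or H\"older continuous function;
see \cite[Lemma A.1]{SRHW} for a recent instance. As we recall it, the treatment
of Besov spaces in \cite{Am} also rests on differences and H\"older's
inequality, although we have not been able to compare it line by line. The
condition on positive parts in Lemma~\ref{lem:exp} occurs as a hypothesis in
\cite{KS}, and duality is used for negative orders in \cite[Section 8]{BH}. Our
contribution is the arrangement above, which obtains all the cases from these
devices alone.

\medskip
\noindent\textbf{\emph{Outline of the Paper.}}
Section~\ref{sec:not} fixes notation. Section~\ref{sec:key} states the embedding
theorem and proves the lemma on exponents. Section~\ref{sec:counter} describes
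the endpoint at which multiplication fails. The main theorems are proved in
Section~\ref{sec:pos} for $s\ge0$ and in Section~\ref{sec:neg} for $s<0$.
Appendix~\ref{sec:bessel} adapts the argument to Bessel potential spaces.

\section{Notation and Definitions}\label{sec:not}

We write $A\preceq B$ if $A\le cB$ with $c$ independent of the functions
involved, and $A\simeq B$ if $A\preceq B\preceq A$. The symbol $\into$ denotes a
continuous inclusion, $p'$ is the exponent conjugate to $p$,
$b^+=\max\{b,0\}$, $\N=\{1,2,\dots\}$, and $\N_0=\N\cup\{0\}$. Spaces are taken
over $\R^n$ unless a domain is shown.

\begin{definition}
Let $1\le p<\infty$, $k\in\N_0$, and $0<\theta<1$. The spaces $W^{k,p}$ and
$W^{k+\theta,p}$ are given by the norms
\begin{align*}
\|f\|_{k,p}&=\sum_{|\nu|\le k}\|\partial^\nu f\|_p,\\
\|f\|_{k+\theta,p}&=\|f\|_{k,p}+\sum_{|\nu|=k}
\Big(\iint\frac{|\partial^\nu f(x)-\partial^\nu f(y)|^p}{|x-y|^{n+\theta p}}
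\,dx\,dy\Big)^{1/p}.
\end{align*}
For $s<0$ and $1<p<\infty$, set $W^{s,p}=(W^{-s,p'})^*$. For $s\ge0$ and an open
set $\Omega$, the space $W^{s,p}(\Omega)$ consists of the restrictions to
$\Omega$ of elements of $W^{s,p}$, with the quotient norm.
\end{definition}

These are the definitions used in \cite{BH}. We write
$W^{s_1,p_1}\times W^{s_2,p_2}\into W^{s,p}$ if multiplication of test functions
extends to a continuous bilinear map between these spaces. Since $C_c^\infty$ is
dense in every $W^{s,p}(\R^n)$, the extension is unique, and it exists exactly
when
\begin{equation}\label{eq:goal}
\|uv\|_{s,p}\preceq\|u\|_{s_1,p_1}\|v\|_{s_2,p_2}
\qquad\text{for all }u,v\in C_c^\infty .
\end{equation}
If $s_1,s_2,s\ge0$, the extension is the pointwise product, as one sees by
passing to subsequences that converge almost everywhere.

\section{Key Properties of Sobolev Spaces}\label{sec:key}

\begin{theorem}[Sobolev embedding]\label{thm:emb}
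Let $1\le p\le q<\infty$ and $0\le t\le s$.
\begin{enumerate}[(a)]
\item If $s-\frac np\ge t-\frac nq$, then $W^{s,p}\into W^{t,q}$, except when
$n=p=1<q$, $s\in\N$, and $t=s-1+\frac1q$.
\item If $s>\frac np$, then $W^{s,p}\into L^\infty$.
\end{enumerate}
\end{theorem}

This is classical. See \cite[Theorem B]{BM} for the limiting case and its
exception, and \cite{Le} for a treatment based on the norms above. The exception
cannot occur if $t$ is an integer or if the inequality in (a) is strict.

We record two ways of rewriting the norm. First, the definition and the
inclusion $W^{s,p}\into W^{s-1,p}$ give
\begin{equation}\label{eq:rec}
\|f\|_{s,p}\simeq\|f\|_{s-1,p}+\sum_{j=1}^n\|\partial_jf\|_{s-1,p}
\qquad(s\ge1).
\end{equation}
Second, on the set $\{(x,y)\in\R^n\times\R^n:0<|x-y|<1\}$ put
\[
d\mu=\frac{dx\,dy}{|x-y|^n},\qquad D_tf(x,y)=\frac{|f(x)-f(y)|}{|x-y|^t}.
\]
Because $|h|^{-n-tp}$ is integrable over $|h|\ge1$, the part of the double
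integral with $|x-y|\ge1$ is $\preceq\|f\|_p^p$. Hence
\begin{equation}\label{eq:mu}
\|f\|_{t,p}\simeq\|f\|_p+\|D_tf\|_{L^p(\mu)}\qquad(0<t<1).
\end{equation}
Note that $\mu$ depends on neither $t$ nor $p$.

The next lemma supplies the exponents for H\"older's inequality.

\begin{lemma}\label{lem:exp}
Let $1\le p,p_i<\infty$ and $t_i\ge0$ for $i=1,\dots,m$. Put
$b_i=\frac1{p_i}-\frac{t_i}n$ and $B=\sum_ib_i^+$. Suppose that
\[
B\le\frac1p\le\sum_i\frac1{p_i},
\qquad\text{with $B<\frac1p$ if some $b_i=0$.}
\]
Then there are $q_i\in[p_i,\infty]$ with $\sum_i\frac1{q_i}=\frac1p$ and
$W^{t_i,p_i}\into L^{q_i}$. If $B<\frac1p$, then in addition every $q_i$ is
finite, and $\frac1{q_i}>b_i$ whenever $t_i>0$.
\end{lemma}

\begin{proof}\textbf{(Lemma~\ref{lem:exp})}
Choose $\lambda\in[0,1]$ so that the numbers
\[
\frac1{q_i}=(1-\lambda)\,b_i^++\frac\lambda{p_i}\in\Big[b_i^+,\frac1{p_i}\Big]
\]
add up to $\frac1p$. If $q_i<\infty$, the embedding is
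Theorem~\ref{thm:emb}(a). If $q_i=\infty$, then $b_i\le0$ and $\lambda=0$; thus
$B=\frac1p$, so $b_i<0$ and Theorem~\ref{thm:emb}(b) applies. The last assertion
holds because $B<\frac1p$ forces $\lambda>0$, and $t_i>0$ gives
$b_i^+<\frac1{p_i}$.
\end{proof}

\section{A Counter-Example at an Endpoint in Dimension One}\label{sec:counter}

The exception in Theorem~\ref{thm:emb} carries over to products. Given spaces
$W^{s_1,p_1}$, $W^{s_2,p_2}$, and $W^{s,p}$, call the index $i\in\{1,2\}$
\emph{exceptional} if
\[
n=p_i=1<p,\qquad s_i\in\N,\qquad s=s_i-1+\frac1p .
\]
The following proof uses the standard example against the embedding; compare
\cite[Section 4]{BVY}.

\begin{proposition}\label{prop:counter}
Let $s_1,s_2\ge0$, and let $\Omega$ be $\R$ or a nonempty open interval. If an
index is exceptional, then multiplication is not a continuous map
$W^{s_1,p_1}(\Omega)\times W^{s_2,p_2}(\Omega)\to W^{s,p}(\Omega)$.
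\end{proposition}

\begin{proof}\textbf{(Proposition~\ref{prop:counter})}
We may assume that the index is $1$ and that
$I=(-\delta,\delta)\subseteq\Omega$. Let $k=s_1$, fix $v\in C_c^\infty(\R)$
equal to $1$ on $I$, and let $u_\epsilon$ be the mollifications of
$f(x)=v(x)\mathbf 1_{\{x>0\}}x^{k-1}/(k-1)!$. The derivatives of $f$ of order at
most $k$ are finite measures, so $u_\epsilon$ is bounded in $W^{k,1}$. On $I$ we
have $(u_\epsilon v)^{(k-1)}\to\mathbf 1_{\{x>0\}}$ almost everywhere. Fatou's
lemma gives
\[
\liminf_{\epsilon\to0}\|u_\epsilon v\|_{W^{s,p}(\Omega)}^p
\ge\int_0^\delta\!\!\int_{-\delta}^0\frac{dx\,dy}{|x-y|^2}=\infty .\qedhere
\]
\end{proof}

\begin{remark}
For instance, $W^{1,1}(\R)\times W^{1,2}(\R)\not\into W^{1/2,2}(\R)$, although
these exponents satisfy the hypotheses of \cite[Theorems 7.3 and 7.4]{BH}.
Exceptional indices must therefore be removed from those two statements. The
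other multiplication theorems of \cite{BH} admit no exceptional indices.
\end{remark}

\section{Sufficient Conditions for
$W^{s_1,p_1}\times W^{s_2,p_2}\hookrightarrow W^{s,p}$, $s\ge0$}\label{sec:pos}

\begin{theorem}[Multiplication on $\R^n$, nonnegative order]\label{thm:pos}
Let $s\ge0$ and $1\le p,p_1,p_2<\infty$. Suppose that, for $i=1,2$,
\begin{enumerate}[(i)]
\item $s_i\ge s$, with $p_i\le p$ if $s_i=s\notin\Z$,
\item $s_i-s\ge n\big(\frac1{p_i}-\frac1p\big)$,
\item $s_1+s_2-s>n\big(\frac1{p_1}+\frac1{p_2}-\frac1p\big)$,
\item $\frac1{p_1}+\frac1{p_2}\ge\frac1p$,
\end{enumerate}
and that neither index is exceptional. If $s\in\N_0$, equality is allowed in
\textup{(iii)} provided that \textup{(ii)} is strict for both $i$.

\noindent Claim: $W^{s_1,p_1}\times W^{s_2,p_2}\into W^{s,p}$.
\end{theorem}

\begin{proof}\textbf{(Theorem~\ref{thm:pos})}
We prove \eqref{eq:goal}. Put
\begin{equation}\label{eq:a}
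a_i=\frac1{p_i}-\frac{s_i}n,\qquad a=\frac1p-\frac sn .
\end{equation}
Then (ii) says $a_i\le a$, and (iii) says $a_1+a_2<a$.

\step{Step 1: $s=0$.}
Here $a=\frac1p$. We use Lemma~\ref{lem:exp} with $t_i=s_i$, for which
\[
B=\max\{0,\,a_1,\,a_2,\,a_1+a_2\}\le\tfrac1p .
\]
If one of the $a_i$ vanishes, say $a_1$, then $B=a_2^+=(a_1+a_2)^+$, and this is
less than $\frac1p$ because (ii) or (iii) is strict. So the lemma applies, and
\[
\|uv\|_p\le\|u\|_{q_1}\|v\|_{q_2}\preceq\|u\|_{s_1,p_1}\|v\|_{s_2,p_2}.
\]

\step{Step 2: $0<s<1$.}
The hypotheses remain true when $s$ is replaced by $0$, so Step~1 bounds
$\|uv\|_p$. Moreover,
\[
D_s(uv)\le D_su\cdot|v(y)|+|u(x)|\cdot D_sv .
\]
By \eqref{eq:mu} and symmetry, it is enough to bound
$J=\|D_su\cdot v(y)\|_{L^p(\mu)}$.

\begin{itemize}
\item \textbf{Case 1: $a_1=a$.} Since $s_1\ge s$, we have $p_1\le p$. The index
$1$ is not exceptional, so $W^{s_1,p_1}\into W^{s,p}$. By (iii), $a_2<0$, so
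$W^{s_2,p_2}\into L^\infty$. Therefore
\[
J\le\|D_su\|_{L^p(\mu)}\|v\|_\infty\preceq\|u\|_{s_1,p_1}\|v\|_{s_2,p_2}.
\]

\item \textbf{Case 2: $a_1<a$.} Here $s_1>s$, since $s_1=s$ would give $p_1>p$,
contrary to (i). We use Lemma~\ref{lem:exp} with $t_1=s_1-s>0$ and $t_2=s_2$.
The numbers $b_1=a_1+\frac sn$, $b_2=a_2$, and $b_1+b_2$ are all less than
$a+\frac sn=\frac1p$, so $B<\frac1p$. We obtain finite $q_i\ge p_i$ with
\[
\frac1{q_1}+\frac1{q_2}=\frac1p,\qquad
s_1-\frac n{p_1}>s-\frac n{q_1},\qquad W^{s_2,p_2}\into L^{q_2}.
\]
Choose $t\in(s,1)$ with $s_1-\frac n{p_1}>t-\frac n{q_1}$. Then $t<s_1$ and
$W^{s_1,p_1}\into W^{t,q_1}$. Since $D_su=D_tu\cdot|x-y|^{t-s}$, H\"older's
inequality for $\mu$ gives
\begin{align*}
J&\le\|D_tu\|_{L^{q_1}(\mu)}\,\big\||x-y|^{t-s}v(y)\big\|_{L^{q_2}(\mu)}\\
&=\|D_tu\|_{L^{q_1}(\mu)}\,\|v\|_{q_2}
\Big(\int_{|h|<1}|h|^{(t-s)q_2-n}\,dh\Big)^{1/q_2}\\
&\preceq\|u\|_{s_1,p_1}\|v\|_{s_2,p_2}.
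\end{align*}
The integral is finite because $t>s$.
\end{itemize}

\step{Step 3: $s\ge1$.}
We use induction on $\lfloor s\rfloor$. Lower both $s_1$ and $s$ by $1$. This
leaves (iii) and (iv) unchanged, as well as (i) and (ii) for $i=1$. It makes (i)
and (ii) strict for $i=2$, and it creates no exceptional index. The same holds
with the indices exchanged. By induction,
\[
W^{s_1-1,p_1}\times W^{s_2,p_2}\into W^{s-1,p},\qquad
W^{s_1,p_1}\times W^{s_2-1,p_2}\into W^{s-1,p}.
\]
Thus the $W^{s-1,p}$ norms of $uv$, $(\partial_ju)v$, and $u\,\partial_jv$ are
all $\preceq\|u\|_{s_1,p_1}\|v\|_{s_2,p_2}$. The product rule and \eqref{eq:rec}
now give \eqref{eq:goal}.
\end{proof}

Condition (iv) concerns only decay at infinity. On a bounded set, a cutoff
function removes it.

\begin{corollary}[Multiplication on bounded domains]\label{cor:bdd}
Let $\Omega\subset\R^n$ be bounded and open. Under the hypotheses of
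Theorem~\ref{thm:pos}, with \textup{(iv)} omitted, multiplication is a
continuous map
$W^{s_1,p_1}(\Omega)\times W^{s_2,p_2}(\Omega)\to W^{s,p}(\Omega)$.
\end{corollary}

\begin{proof}\textbf{(Corollary~\ref{cor:bdd})}
By the definition of the quotient norms, it suffices to show that
$\|uv\|_{W^{s,p}(\Omega)}\preceq\|u\|_{s_1,p_1}\|v\|_{s_2,p_2}$ for $u,v$
defined on $\R^n$. If (iv) holds, this follows from Theorem~\ref{thm:pos}.
Otherwise put $\frac1r=\frac1{p_1}+\frac1{p_2}$, so that $p<r<p_i$. If
$s\in\N_0$, let $t=s$. If not, (i) allows us to choose $t$ with
$s<t<\min\{s_1,s_2\}$. Theorem~\ref{thm:pos} gives
\[
W^{s_1,p_1}\times W^{s_2,p_2}\into W^{t,r},\qquad
W^{t,r}\times W^{t+n,p}\into W^{s,p}.
\]
Indeed, in both cases (i) and (iv) hold and (ii) is strict, so no index is
exceptional. For the first map, (iii) reads $s_1+s_2-t>0$. This holds unless
$s_1=s_2=t=0$, and then equality is allowed. For the second map, (iii) reads
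$2t+n-s>\frac nr$, which holds since $r>1$. Now fix $\chi\in C_c^\infty$ equal
to $1$ on $\Omega$. Then
\[
\|uv\|_{W^{s,p}(\Omega)}\le\|uv\chi\|_{s,p}\preceq\|uv\|_{t,r}
\preceq\|u\|_{s_1,p_1}\|v\|_{s_2,p_2}.\qedhere
\]
\end{proof}

\begin{remark}
Theorem~\ref{thm:pos} contains \cite[Theorem 6.1]{BH}, with either placement of
the strict inequality, and the case $s\ge0$ of \cite[Theorem A.1]{BH}. Apart
from the cases refuted in Proposition~\ref{prop:counter}, it also contains
\cite[Theorem 7.3]{BH}, where $p_1,p_2\le p$, and Corollary~\ref{cor:bdd}
contains \cite[Theorem 7.4]{BH}. For the last point, note that when
$\max\{p_1,p_2\}>p$ that theorem assumes $s_i>s$ and
$s_1+s_2-s>n/\min\{p_1,p_2\}$, and these imply (i) and (iii).
\end{remark}

\section{Sufficient Conditions for
$W^{s_1,p_1}\times W^{s_2,p_2}\hookrightarrow W^{s,p}$, $s<0$}\label{sec:neg}

\begin{theorem}[Multiplication on $\R^n$, negative order]\label{thm:neg}
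Let $s<0$ and $1<p,p_1,p_2<\infty$. Suppose that \textup{(i)--(iv)} of
Theorem~\ref{thm:pos} hold, and also
\begin{enumerate}[(i)]
\setcounter{enumi}{4}
\item $s_1+s_2\ge0$, with $\frac1{p_1}+\frac1{p_2}\ge1$ if $s_1=-s_2\notin\Z$,
\item $s_1+s_2\ge n\big(\frac1{p_1}+\frac1{p_2}-1\big)$.
\end{enumerate}
Claim: $W^{s_1,p_1}\times W^{s_2,p_2}\into W^{s,p}$.
\end{theorem}

\begin{proof}\textbf{(Theorem~\ref{thm:neg})}
Put $s_3=-s$ and $p_3=p'$, so that $a_3=1-a$ in the notation \eqref{eq:a}. By
the definition of the dual norm, \eqref{eq:goal} is equivalent to
\begin{equation}\label{eq:tri}
\Big|\int uvw\Big|\preceq\|u\|_{s_1,p_1}\|v\|_{s_2,p_2}\|w\|_{s_3,p_3}
\qquad(u,v,w\in C_c^\infty).
\end{equation}
The hypotheses are symmetric in the three indices. They say that, for all
$i\ne j$ in $\{1,2,3\}$,
\begin{align*}
&s_i+s_j\ge0,\ \text{ with }\tfrac1{p_i}+\tfrac1{p_j}\ge1
 \text{ if }s_i=-s_j\notin\Z &&\text{by (i) and (v)},\\
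&a_i+a_j\le1 &&\text{by (ii) and (vi)},\\
&a_1+a_2+a_3<1\le\tfrac1{p_1}+\tfrac1{p_2}+\tfrac1{p_3}
 &&\text{by (iii) and (iv)}.
\end{align*}

\begin{itemize}
\item \textbf{Case 1: $\min\{s_1,s_2\}<0$.} Say $s_1<0$. By the symmetry,
(i)--(iv) hold for the factors $W^{s_2,p_2}$, $W^{s_3,p_3}$ and the target
$W^{-s_1,p_1'}$. No index is exceptional, because $p_2,p_3>1$. So
\eqref{eq:tri} follows from Theorem~\ref{thm:pos} and
$|\int uvw|\le\|u\|_{s_1,p_1}\|vw\|_{-s_1,p_1'}$.

\item \textbf{Case 2: $s_1,s_2\ge0$.} We use Lemma~\ref{lem:exp} with $m=3$,
$t_i=s_i$, and $1$ in place of $p$. Here $B$ is the largest sum of a subfamily
of $a_1,a_2,a_3$. Each $a_i\le\frac1{p_i}<1$, so the conditions above give
$B\le1$. If some $a_i$ vanishes, then $B$ equals $0$, a single $a_j$, or
$a_1+a_2+a_3$, and so $B<1$. The lemma therefore applies, and \eqref{eq:tri}
follows from $|\int uvw|\le\|u\|_{q_1}\|v\|_{q_2}\|w\|_{q_3}$.\qedhere
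\end{itemize}
\end{proof}

\begin{remark}
Theorem~\ref{thm:neg} contains \cite[Theorems 8.1 and 8.2]{BH} and the case
$s<0$ of \cite[Theorem A.1]{BH}. The latter theorem is now proved in full. When
$s_1,s_2\ge0$, those statements require strict inequality in (vi), which our
proof does not need.
\end{remark}

\appendix
\section{A Version for Bessel Potential Spaces}\label{sec:bessel}

For completeness we also recover \cite[Theorem 5.1]{BH}, which concerns the
spaces $H^{s,p}=(1-\Delta)^{-s/2}L^p$ with $1<p<\infty$. Nothing above depends
on this appendix. We quote three standard linear facts.
\begin{enumerate}[(a)]
\item $C_c^\infty$ is dense in $H^{s,p}$, and Theorem~\ref{thm:emb} and
\eqref{eq:rec} hold with $H$ in place of $W$; see \cite[Chapter V]{St} and
\cite[Chapter 2]{Tr}.
\item For $t\ge0$ and $\epsilon>0$, we have $H^{t+\epsilon,p}\into W^{t,p}$ and
$W^{t+\epsilon,p}\into H^{t,p}$; see \cite[Chapter 2]{Tr}.
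\item (Strichartz \cite{Str}.) For $0<s<1$, we have
$\|f\|_{H^{s,p}}\simeq\|f\|_p+\|S_sf\|_p$, where
\[
S_sf(x)=\bigg(\int_0^\infty\Big(\int_{|z|<1}|f(x+\rho z)-f(x)|\,dz\Big)^2
\frac{d\rho}{\rho^{1+2s}}\bigg)^{1/2}.
\]
\end{enumerate}
The idea of applying $S_s$ to a product is also from \cite{Str}.

\begin{theorem}\label{thm:bessel}
Let $s\ge0$ and $1<p_i\le p<\infty$ for $i=1,2$. Suppose that \textup{(ii)} and
\textup{(iii)} of Theorem~\ref{thm:pos} hold. Then
$H^{s_1,p_1}\times H^{s_2,p_2}\into H^{s,p}$.
\end{theorem}

\begin{proof}\textbf{(Theorem~\ref{thm:bessel})}
Conditions (i) and (iv) are automatic. By (a), Lemma~\ref{lem:exp} and Steps 1
and 3 carry over unchanged. So let $0<s<1$. If (ii) is strict for both $i$, then
Theorem~\ref{thm:pos} applies to the orders $s_1-\epsilon$, $s_2-\epsilon$,
$s+\epsilon$ for small $\epsilon>0$, and (b) gives the result.

Otherwise we may assume $a_1=a$. Step 1 bounds $\|uv\|_p$, and the triangle
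inequality gives
\[
S_s(uv)\le\|v\|_\infty\,S_su+|u|\,S_sv .
\]
As in Case 1 of Step 2, $H^{s_1,p_1}\into H^{s,p}$ and
$H^{s_2,p_2}\into L^\infty$, so (c) bounds the first term in $L^p$. If $a_2=a$,
the second term is bounded in the same way. If $a_2<a$, choose $q_1,q_2$ as in
Case 2 of Step 2, with the indices exchanged. Then $H^{s_1,p_1}\into L^{q_1}$
and $H^{s_2,p_2}\into H^{s,q_2}$ with $1<q_2<\infty$. By (c),
\[
\|u\,S_sv\|_p\le\|u\|_{q_1}\|S_sv\|_{q_2}
\preceq\|u\|_{H^{s_1,p_1}}\|v\|_{H^{s_2,p_2}}.\qedhere
\]
\end{proof}

\end{document}
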